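# Restoring the cyclic symmetry of the equitable presentation of $U_q(\mathfrak g)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equitable relations for $U_q(\mathfrak{sl}_2)$ are invariant under $X\mapsto Y\mapsto Z\mapsto X$. Terwilliger's generalization to symmetrizable Kac–Moody algebras loses this symmetry. For every symmetrizable $\mathfrak g$ we give a new equitable presentation that keeps a rotation. Its relations involve no inverses, and its Serre relations are homogeneous. For simple $\mathfrak g$ with Coxeter number $h$, the rotation has order $h+1$ or $2h+2$, and it permutes a set of $\dim\mathfrak g$ Poincaré–Birkhoff–Witt generators.

## 1. Known results and what is new

Ito, Terwilliger and Weng [ITW] presented $U_q(\mathfrak{sl}_2)$ by generators $X^{\pm1},Y,Z$ and relations
$$YX-q^2XY=ZY-q^2YZ=XZ-q^2ZX=1-q^2 .$$
The subalgebra generated by $X,Y,Z$ has the basis $X^aY^bZ^c$ [T2] and the rotation $X\mapsto Y\mapsto Z\mapsto X$. On finite-dimensional modules the rotation is conjugation by an operator built from $q$-exponentials [ITW]. It does not extend to all of $U_q(\mathfrak{sl}_2)$, because $Y$ is not invertible.

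Terwilliger [T1, Theorem 5.1] gave an equitable presentation for every symmetrizable $\mathfrak g$. There are also versions for multiparameter quantum groups [HPZ] and for $\mathfrak{osp}_q(1|2)$ [GVZ]. In [T1], once the Dynkin diagram has an edge, the relations involve the $X_i^{-1}$ and are not invariant under $X_i\mapsto Y_i\mapsto Z_i\mapsto X_i$. The Serre relations there are inhomogeneous for odd $a_{ij}$. To my knowledge, no analogue of the rotation was known for general $\mathfrak g$.

We prove the following.

* **Theorem 1.** For every symmetrizable $\mathfrak g$ there is an equitable presentation with inverse-free relations and homogeneous Serre relations. The algebra $\mathcal A$ defined by these relations embeds in the quantum group, which is recovered by adjoining inverses and square roots of Cartan elements.
* **Theorem 2.** The algebra $\mathcal A$ has an explicit automorphism $\rho$ generalizing the rank-one rotation.
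* **Theorem 3.** We determine the order of $\rho$. In finite type we factor the algebra into $h+1$ copies of its Cartan part, cyclically permuted by $\rho^2$.

Several ideas are borrowed. Twisting the Chevalley generators by an Euler form goes back to Ringel [R] and Sevostyanov [Se]. Conjugation by a $q$-exponential is used in rank one in [ITW]. Section 5 is modelled on the Coxeter functors of Bernstein–Gelfand–Ponomarev. The statements were suggested by the shift symmetries of derived Hall algebras [HL], of Hall algebras of odd Calabi–Yau categories [GH], and of lattice $W$-algebras (see [IM]). The proofs use none of these three theories.

## 2. Statements

### Notation

Let $\mathbb K$ be a field and $\Bbbk=\mathbb K(q)$. Let $(a_{ij})_{1\le i,j\le n}$ be a symmetrizable generalized Cartan matrix, with $(\alpha_i,\alpha_j)=d_ia_{ij}=d_ja_{ji}$. Put $q_i=q^{d_i}$, $t=q^2$ and $t_i=q_i^2$. The *Euler form* is the bilinear form on the root lattice given by
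$$\langle\alpha_i,\alpha_j\rangle=\langle i,j\rangle=\begin{cases}d_i&i=j,\\ d_ia_{ij}&i<j,\\ 0&i>j.\end{cases}$$
Thus $\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle=(\alpha,\beta)$.

Write $\operatorname{ad}_\lambda(u)(w)=uw-\lambda wu$. For fixed $u$ these operators commute. For a family $u=(u_i)$ and $i\ne j$, put
$$S^\pm_{ij}(u)=\prod_{s=0}^{-a_{ij}}\operatorname{ad}_{t_i^{\pm s}}(u_i)\,(u_j).$$
Call $u$ a *Serre family* for a total order $\prec$ if $S^+_{ij}(u)=S^-_{ji}(u)=0$ whenever $i\prec j$. The default order is $<$. An antihomomorphism takes a Serre family to a Serre family for the opposite order. Let $\mathcal S$ be the universal $\Bbbk$-algebra generated by a Serre family.

Let $U_q(\mathfrak g)$ be the usual algebra with generators $E_i,F_i,K_i^{\pm1}$, as in [T1, Definition 4.2]. By the $q$-binomial theorem, its Serre relations are
$$\prod_{s=0}^{-a_{ij}}\operatorname{ad}_{q_i^{2s+a_{ij}}}(E_i)(E_j)=0\tag{1}$$
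and the same relations in the $F_i$.

We use the version $U=U_q(\mathfrak g)\rtimes\mathbb Z^n$, which contains $U_q(\mathfrak g)$. It has additional commuting invertible generators $D_i$, which commute with the $K_j$ and satisfy
$$D_iE_jD_i^{-1}=q_i^{\delta_{ij}}E_j,\qquad D_iF_jD_i^{-1}=q_i^{-\delta_{ij}}F_j .$$
The elements $C_i=K_i\prod_kD_k^{-a_{ki}}$ are central. In finite type, $U/(C_i-1)_i$ is the simply connected quantum group, with $D_i=K_{\omega_i}$.

### The algebra $\mathcal A$

Let $R=\Bbbk[c_1^{\pm1},\dots,c_n^{\pm1}]$. We abbreviate
$$L_i=X_i\prod_{k<i}X_k^{a_{ki}},\qquad M_i=X_i\prod_{k>i}X_k^{a_{ki}} .$$
Let $\mathcal A$ be the $R$-algebra with generators $X_i,Y_i,Z_i$ and the following relations.

**(A1)** For $j\neq i$, the element $X_i$ commutes with $X_j,Y_j,Z_j$.

**(A2)** For all $i$,
$$Y_iX_i-t_iX_iY_i=(1-t_i)\prod_{k<i}X_k^{-a_{ki}},\qquad X_iZ_i-t_iZ_iX_i=(1-t_i)\prod_{k>i}X_k^{-a_{ki}}.$$

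**(A3)** For all $i$ and all $j\ne i$,
$$Z_iY_i-t_iY_iZ_i=(1-t_i)c_i,\qquad Z_iY_j-t^{\langle i,j\rangle}Y_jZ_i=(1-t^{\langle i,j\rangle})M_i^{-1}L_j^{-1}.$$

**(A4)** $(Y_i)$ and $(Z_i)$ are Serre families.

No inverses occur in these relations. The last right-hand side in (A3) is zero unless $i<j$ and $a_{ij}\ne0$, and in that case $M_i^{-1}L_j^{-1}$ has nonnegative exponents.

Put $\bar{\mathcal A}=\mathcal A/(c_i-1)_i$. For $n=1$, the relations of $\bar{\mathcal A}$ are exactly those of [ITW].

**Theorem 1.** *Let $G_i=\prod_{k>i}D_k^{a_{ki}}$. The assignments*
$$c_i\mapsto C_i^2,\qquad X_i\mapsto D_i^2,$$
$$Y_i\mapsto L_i^{-1}+(q_i-q_i^{-1})G_iF_i,\qquad Z_i\mapsto M_i^{-1}+(1-t_i)C_i^2G_i^{-1}K_i^{-1}E_i$$
*define an embedding $\mathcal A\hookrightarrow U$. Moreover:*

*(a) The map $u\otimes p\otimes v\mapsto u(Y)\,p\,v(Z)$ is a bijection $\mathcal S\otimes R[X_1,\dots,X_n]\otimes\mathcal S\to\mathcal A$.*

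*(b) $U$ is presented by central generators $C_i^{\pm1}$, commuting generators $D_i^{\pm1}$, and generators $Y_i,Z_i$, subject to (A3), (A4) and*
$$D_i(Y_j-L_j^{-1})=q_i^{-\delta_{ij}}(Y_j-L_j^{-1})D_i,\qquad D_i(Z_j-M_j^{-1})=q_i^{\delta_{ij}}(Z_j-M_j^{-1})D_i .$$

*(c) $U$ is free over $V=\mathcal A[X_1^{-1},\dots,X_n^{-1}]$, with basis the squarefree monomials in the $C_i$ and $D_i$.*

To describe the rotation, let $B_k$ be the endomorphism of the free algebra on the symbols $X_j,Y_j$ that fixes every $X_j$ and satisfies
$$B_k(Y_k)=X_k,\qquad B_k(Y_j)=\prod_{s=1}^{-a_{kj}}\frac{\operatorname{ad}_{t_k^s}(Y_k)}{1-t_k^s}\,(Y_j)\quad(j\neq k).$$

**Theorem 2.** *There is a $\Bbbk$-algebra automorphism $\rho$ of $\mathcal A$ with $\rho(c_i)=c_i^{-1}$ and*
$$\rho(X_i)=B_1\cdots B_{i-1}(Y_i),\qquad \rho(Y_i)=c_i^{-1}Z_i,\qquad \rho(Z_i)=B_1\cdots B_n(Y_i).$$

The automorphism $\rho$ descends to $\bar{\mathcal A}$. For $n=1$ it becomes $X\mapsto Y\mapsto Z\mapsto X$.

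A numbering of the nodes is *bipartite* if, for some $r\geq1$, there is no edge inside $\{1,\dots,r\}$ or inside $\{r+1,\dots,n\}$. Every diagram of finite type has such a numbering.

**Theorem 3.** *Assume that $\operatorname{char}\mathbb K=0$ and that $(a_{ij})$ is indecomposable.*

*(a) If $\mathfrak g$ is not of finite type, then $\rho$ has infinite order on $\bar{\mathcal A}$.*

*(b) Let $\mathfrak g$ be of finite type, with a bipartite numbering, Coxeter number $h$ and longest Weyl group element $w_0$. The order of $\rho$ on $\bar{\mathcal A}$ is $h+1$ if $w_0=-1$, and $2h+2$ otherwise.*

*(c) In the situation of (b), let $\mathcal P=\Bbbk[X_1,\dots,X_n]$. Multiplication is a bijection*
$$\mathcal P\otimes\rho^2(\mathcal P)\otimes\rho^4(\mathcal P)\otimes\cdots\otimes\rho^{2h}(\mathcal P)\longrightarrow\bar{\mathcal A}.$$
*The $n(h+1)=\dim\mathfrak g$ elements $\rho^{2m}(X_i)$, $0\le m\le h$, are permuted by $\rho$. For each $i$, the generators $X_i,Y_i,Z_i$ lie in one orbit.*

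For example, the order is $3,8,5,7,31$ in types $A_1,A_2,B_2,G_2,E_8$ respectively. For $\mathfrak{sl}_3$ the symmetric relations are especially short.

**Corollary 4.** *For $\mathfrak{sl}_3$ in characteristic $0$, the algebra $\bar{\mathcal A}$ is presented by generators $x_m$ $(m\in\mathbb Z/8)$ and relations*
$$x_{m+1}x_m-tx_mx_{m+1}=1-t,\qquad x_mx_{m+2}-tx_{m+2}x_m=(1-t)x_{m+5},$$
$$[x_m,x_{m+3}]=[x_m,x_{m+4}]=0 .$$
*The rotation is $x_m\mapsto x_{m+1}$.*

## 3. Proof of Theorem 1

**Lemma 5.** *(a) Let $P,Q$ be commuting invertible elements, conjugation by which multiplies $u$ and $w$ by scalars. Suppose $PwP^{-1}=aw$ and $QuQ^{-1}=bu$. Then, up to a nonzero scalar,*
$$\prod_{s=1}^m\operatorname{ad}_{\lambda_s}(Pu)(Qw)=P^mQ\prod_{s=1}^m\operatorname{ad}_{\lambda_sb/a}(u)(w).$$

*(b) If $Pu=\mu uP$ and $Pw=\lambda wP$, then*
$$\prod_{s=0}^{m-1}\operatorname{ad}_{\lambda\mu^s}(P+u)(w)=\prod_{s=0}^{m-1}\operatorname{ad}_{\lambda\mu^s}(u)(w).$$

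*Proof.* (a) Move all factors $P,Q$ to the left. Then $(Pu)^{m-p}(Qw)(Pu)^p$ equals $(b/a)^pP^mQ\,u^{m-p}wu^p$ times a nonzero scalar independent of $p$.

(b) The right side $w_m$ satisfies $Pw_m=\lambda\mu^mw_mP$. So $P$ contributes nothing to the next factor, and induction applies. ∎

**Twisted Chevalley generators.** In $U$ put $c_i=C_i^2$, $X_i=D_i^2$ and
$$y_i=(q_i-q_i^{-1})G_iF_i,\qquad z_i=(1-t_i)c_iG_i^{-1}K_i^{-1}E_i .$$
Then $K_i^2=c_iL_iM_i$, and
$$X_iy_jX_i^{-1}=t_i^{-\delta_{ij}}y_j,\qquad X_iz_jX_i^{-1}=t_i^{\delta_{ij}}z_j.\tag{2}$$
Consequently, for $u$ of weight $\beta$,
$$L_iuL_i^{-1}=t^{\langle\beta,\alpha_i\rangle}u,\qquad M_iuM_i^{-1}=t^{\langle\alpha_i,\beta\rangle}u.\tag{3}$$

The element $G_i$ commutes with $E_i$ and $F_i$, and $G_iE_jG_i^{-1}=q^{\langle i,j\rangle}E_j$ for $j\ne i$. Moving torus elements to the left gives
$$z_iy_j-t^{\langle i,j\rangle}y_jz_i=(1-t_i)(q_j-q_j^{-1})\,q^{d_i\delta_{ij}-\langle j,i\rangle}c_iG_jG_i^{-1}K_i^{-1}[E_i,F_j].$$
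So the relation for $[E_i,F_j]$ is equivalent to
$$z_iy_j-t^{\langle i,j\rangle}y_jz_i=\delta_{ij}(1-t_i)(c_i-L_i^{-1}M_i^{-1}).\tag{4}$$

Next apply Lemma 5(a). For both $y$ and $z$, the ratio $b/a$ is $q^{\langle i,j\rangle-\langle j,i\rangle}$. Hence the relations (1) for $F$ and $E$ are equivalent to
$$(y_i)\text{ and }(z_i)\text{ are Serre families.}\tag{5}$$
Thus $U$ is presented by its torus $U^0=\Bbbk[C_i^{\pm1},D_i^{\pm1}]$ and the $y_i,z_i$, subject to the torus action, (4) and (5).

Recall the triangular decomposition $U=U^-\otimes U^0\otimes U^+$, in which $U^\pm$ are presented by the Serre relations. (See [J, 4.21]; the proof applies to any symmetrizable Cartan matrix.) A word in the $y_i$ is the same word in the $F_i$, rescaled by a bicharacter twist and multiplied by a unit of $U^0$ depending only on its weight. The same holds for the $z_i$ and $E_i$. Therefore
$$\mathcal S\otimes U^0\otimes\mathcal S\to U,\qquad u\otimes p\otimes v\mapsto u(y)\,p\,v(z),\tag{6}$$
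is bijective.

Let $V$ be the $R$-algebra generated by commuting $X_i^{\pm1}$ and by $y_i,z_i$, with relations (2), (4), (5). It is spanned by the elements $u(y)\,p\,v(z)$ with $p\in R[X_i^{\pm1}]$. By (6), it embeds in $U$, and $U$ is free over it with the basis stated in (c).

**Equitable generators.** Put $Y_i=L_i^{-1}+y_i$ and $Z_i=M_i^{-1}+z_i$. Relations (A1) and (A2) follow from (2). We show, using only (2) and its consequence (3), that (4) is equivalent to (A3) and that (5) is equivalent to (A4).

By (3), the cross terms cancel in
$$Z_iY_j-t^{\langle i,j\rangle}Y_jZ_i=(1-t^{\langle i,j\rangle})M_i^{-1}L_j^{-1}+z_iy_j-t^{\langle i,j\rangle}y_jz_i .$$
This gives the first equivalence.

For the second, let $N=-a_{ij}$ and $P=L_i^{-1}$, so that $Py_i=t_iy_iP$.

* Suppose $i<j$. Then $P$ commutes with $Y_j$, so Lemma 5(b) gives
$$S^+_{ij}(Y)=\prod_{s=0}^N\operatorname{ad}_{t_i^s}(y_i)(L_j^{-1}+y_j).$$
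Since $y_iL_j^{-1}=t_i^NL_j^{-1}y_i$, the factor $s=N$ kills $L_j^{-1}$. Hence $S^+_{ij}(Y)=S^+_{ij}(y)$.
* Suppose $i>j$. Then $L_j^{-1}$ commutes with $Y_i$, so it is killed by $\operatorname{ad}_1(Y_i)$. Also $Py_j=t_i^{-N}y_jP$. Lemma 5(b) now gives $S^-_{ij}(Y)=S^-_{ij}(y)$.

Reversing all products and the order of the nodes gives the same statements for $Z$ and $z$. This proves (b). It also gives a homomorphism $\mathcal A\to V$, whose image generates $V$ together with the $X_i^{-1}$.

By (A1)–(A3), a word in the generators of $\mathcal A$ can be put in the order $Y,X,Z$, up to a scalar and modulo words with fewer letters $Y,Z$. So $\mathcal A$ is spanned over $R$ by the elements $u(Y)\,p\,v(Z)$, where $u,v$ run over a homogeneous basis of $\mathcal S$ and $p$ runs over monomials in the $X_i$.

Filter $V$ by the number of letters $y,z$. The image of $u(Y)\,p\,v(Z)$ has leading term $u(y)\,p\,v(z)$. By (6) these images are $R$-linearly independent. This proves injectivity and (a), and completes (c). ∎

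## 4. Proof of Theorem 2

We construct $\rho$ as a product of two anti-isomorphisms. Primes denote the objects attached to the opposite order of the nodes. Thus $L_i'=M_i$, $M_i'=L_i$ and $\langle i,j\rangle'=\langle j,i\rangle$.

### 4.1. Two anti-isomorphisms of the localized algebras

Relations (2), (4), (5) show that
$$\sigma:V\to V',\qquad X_i\mapsto X_i,\quad y_i\mapsto z_i',\quad z_i\mapsto y_i'$$
is an $R$-linear anti-isomorphism. It sends $Y_i\mapsto Z_i'$ and $Z_i\mapsto Y_i'$, so $\sigma(\mathcal A)=\mathcal A'$.

Put $f_i=-L_iy_i$, so that $Y_i=L_i^{-1}(1-f_i)$. By (3), relation (4) is equivalent to
$$[z_i,f_j]=\delta_{ij}(1-t_i^{-1})(c_iL_i-M_i^{-1}).\tag{7}$$
Apply Lemma 5(a) with $b/a=t^{\langle j,i\rangle-\langle i,j\rangle}$. It shows that the Serre relations for $(y_i)$ say exactly that $(f_i)$ is a Serre family for the opposite order.

From this presentation we obtain a $\Bbbk$-linear anti-isomorphism
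$$\kappa:V'\to V,\qquad c_i\mapsto c_i^{-1},\quad X_i\mapsto X_i^{-1},\quad f_i'\mapsto f_i,\quad z_i'\mapsto c_i^{-1}z_i .$$
Indeed, the torus and Serre relations are preserved, and both sides of the primed version of (7) map to $\delta_{ij}(1-t_i^{-1})(c_i^{-1}M_i^{-1}-L_i)$. The inverse of $\kappa$ is $\kappa'$, and
$$\kappa(Y_i')=(1-f_i)M_i,\qquad \kappa(Z_i')=c_i^{-1}(c_iL_i+z_i).\tag{8}$$

### 4.2. A product of $q$-exponentials

Grade $V$ by $\deg f_i=1$, $\deg z_i=-1$ and $\deg X_i=\deg c_i=0$. Let $\widehat V$ be the algebra of formal sums of homogeneous elements whose degrees are bounded below. The maps $\kappa,\kappa'$ preserve degrees, so they extend to the completions. Define invertible elements
$$\psi_i=\sum_{p\ge0}\frac{f_i^p}{(1-t_i^{-1})\cdots(1-t_i^{-p})},\qquad \Psi=\psi_1\psi_2\cdots\psi_n .$$
Write $\operatorname{Ad}g$ for the map $u\mapsto gug^{-1}$.

The element $\psi_i$ commutes with $X_j$ for $j\ne i$. Comparing coefficients gives $X_i\psi_iX_i^{-1}=(1-f_i)\psi_i$. Hence
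$$\operatorname{Ad}\psi_i(X_i^{-1})=X_i^{-1}(1-f_i),\qquad \operatorname{Ad}\psi_i\big((1-f_i)X_i\big)=X_i.\tag{9}$$

From (3) and (7), for $p\geq1$,
$$[z_i,f_i^p]=(1-t_i^{-p})\big(f_i^{p-1}c_iL_i-M_i^{-1}f_i^{p-1}\big).$$
Summing over $p$ gives $Z_i\psi_i=\psi_i(c_iL_i+z_i)$. Moreover, $Z_i$ commutes with $f_j$ for $j<i$, and $c_iL_i+z_i$ commutes with $f_j$ for $j>i$. Therefore
$$Z_i\Psi=\Psi\,(c_iL_i+z_i).\tag{10}$$

### 4.3. Conjugating one factor at a time

For $0\le k\le n$ define
$$H_j^{(k)}=\begin{cases}X_j^{-1}(1-f_j)\prod_{k<l<j}X_l^{-a_{lj}}&j>k,\\[2pt] (1-f_j)X_j\prod_{j<l\le k}X_l^{a_{lj}}&j\le k.\end{cases}$$
Then $H_j^{(0)}=Y_j$ and $H_j^{(n)}=\kappa(Y_j')$. For $j\ne k$ we have $H_j^{(k)}=X_k^{a_{kj}}H_j^{(k-1)}$.

Let $\prec_k$ be the order $k+1,\dots,n,1,\dots,k$. Both $\prec_0$ and $\prec_n$ are the usual order.

**Lemma 6.** *$H^{(k)}$ is a Serre family for $\prec_k$.*

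*Proof.* This holds for $k=0$ by (A4), and for $k=n$ because $\kappa$ is an antihomomorphism.

Fix $i<j$. The factors $X_l$ with $l\neq i,j$ commute with everything in the relations for this pair, so they may be discarded. If $k<i$, the pair then agrees with that for $k=0$. If $k\ge j$, it agrees with that for $k=n$. In both cases $i\prec_kj$, as required.

Suppose $i\le k<j$. Then $j\prec_ki$, and the pair is $H_i=X_i-f_iX_i$, $H_j=X_j^{-1}-X_j^{-1}f_j$. Lemma 5(b), with $\lambda=1$, gives
$$S^+_{ji}(H)=\prod_s\operatorname{ad}_{t_j^s}(-X_j^{-1}f_j)\,(X_i-f_iX_i),$$
$$S^-_{ij}(H)=\prod_s\operatorname{ad}_{t_i^{-s}}(-f_iX_i)\,(X_j^{-1}-X_j^{-1}f_j).$$
In each line, the factor $s=0$ kills the first summand. By Lemma 5(a) with $a=b=1$, what remains is a unit times $S^+_{ji}(f)$, respectively $S^-_{ij}(f)$. Both vanish, since $(f_i)$ is a Serre family for the opposite order. ∎

**Lemma 7.** *We have $\operatorname{Ad}\psi_k(H_k^{(k)})=X_k$. For $j\ne k$,*
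$$\operatorname{Ad}\psi_k\big(H_j^{(k)}\big)=\prod_{s=1}^{-a_{kj}}\frac{\operatorname{ad}_{t_k^s}\big(H_k^{(k-1)}\big)}{1-t_k^s}\big(H_j^{(k-1)}\big).$$

*Proof.* The first claim is (9). For the second, let $w$ be the right side.

The node $k$ is first for $\prec_{k-1}$, so $S^+_{kj}(H^{(k-1)})=0$. This says that $w$ commutes with $H_k^{(k-1)}=\operatorname{Ad}\psi_k(X_k^{-1})$. Hence $\psi_k^{-1}w\psi_k$ commutes with $X_k$.

Expand $\psi_k^{-1}w\psi_k=\sum_{p\ge0}w_p$, where $w_p$ collects the finitely many terms containing exactly $p$ factors $f_k$. Since $X_k$ commutes with $H_j^{(k-1)}$, we have $X_kw_pX_k^{-1}=t_k^{-p}w_p$. Only finitely many $w_p$ contribute to each degree, and these eigenvalues are distinct. So $w_p=0$ for $p>0$.

The term with $p=0$ is obtained by replacing $\psi_k$ by $1$ and $H_k^{(k-1)}$ by $X_k^{-1}$. It equals $X_k^{a_{kj}}H_j^{(k-1)}=H_j^{(k)}$. ∎

### 4.4. The rotation

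Let $\mathrm{ev}_k$ be the evaluation $X_j\mapsto X_j$, $Y_j\mapsto H_j^{(k)}$ of the free algebra. Lemma 7 says that
$$\operatorname{Ad}\psi_k\circ\mathrm{ev}_k=\mathrm{ev}_{k-1}\circ B_k$$
on polynomials not involving the symbol $X_k$. That symbol is never created by $B_l$ for $l>k$, so this identity can be iterated with $k$ decreasing.

Put $\tau=\operatorname{Ad}\Psi\circ\kappa:\widehat{V'}\to\widehat V$. By (8), (9), (10) and the identity above,
$$\begin{aligned}\tau(X_i)&=\operatorname{Ad}(\psi_1\cdots\psi_{i-1})\big(H_i^{(i-1)}\big)=B_1\cdots B_{i-1}(Y_i),\\ \tau(Y_i')&=\operatorname{Ad}\Psi\big(H_i^{(n)}\big)=B_1\cdots B_n(Y_i),\\ \tau(Z_i')&=c_i^{-1}Z_i .\end{aligned}\tag{11}$$
Thus $\tau(\mathcal A')\subseteq\mathcal A$. The same argument for the opposite order gives $\tau'(\mathcal A)\subseteq\mathcal A'$.

Since $\Psi'=\psi_n'\cdots\psi_1'$, we have $\kappa(\Psi')=\Psi$. Therefore
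$$\tau\tau'(u)=\Psi\,\kappa\big(\Psi'\kappa'(u)\Psi'^{-1}\big)\,\Psi^{-1}=\Psi\,\Psi^{-1}u\Psi\,\Psi^{-1}=u .$$
Likewise $\tau'\tau=1$. So $\tau$ restricts to an anti-isomorphism $\mathcal A'\to\mathcal A$. The composite $\rho=\tau\sigma$ is an automorphism of $\mathcal A$, and (11) gives the stated formulas. ∎

## 5. Proof of Theorem 3

From now on $\operatorname{char}\mathbb K=0$ and $c_i=1$. All the constructions above descend to $\bar V=V/(c_i-1)_i$, and $\bar{\mathcal A}\subset\bar V$ by the basis argument of Section 3. We write $|u|$ for the weight of $u$, and $\doteq$ for equality up to a nonzero scalar.

### 5.1. Results quoted

Let $T_k$ be Lusztig's automorphism $T''_{k,-1}$ [L, 37.1.3]. It acts on weights by the reflection $s_k$, and
$$T_k(E_k)=-F_kK_k^{-1},\qquad T_k(E_j)\doteq\prod_{s=1}^{-a_{kj}}\operatorname{ad}_{q_k^{2s+a_{kj}}}(E_k)(E_j)\quad(j\ne k).$$
Put $\eta_k(u)=uE_k-q^{-(\alpha_k,|u|)}E_ku$. We use four standard facts.

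**(L1)** The algebra $U^+\cap T_k^{-1}(U^+)$ is generated by the elements $\eta_k^m(E_j)$ with $j\neq k$ and $m\ge0$. This is [L, §38.1, in particular 38.1.6], after applying the bar involution.

**(L2)** If $s_{i_1}\cdots s_{i_p}$ is reduced, then the root vector $T_{i_1}\cdots T_{i_{p-1}}(E_{i_p})$ lies in $U^+$. In finite type, the ordered monomials in the root vectors of a reduced word for $w_0$ form a basis of $U^+$ [L, §§40.1–40.2].

**(W1)** In an infinite irreducible Coxeter group, every word $(s_1\cdots s_n)^m$ is reduced [Sp].

**(W2)** In finite type with a bipartite numbering, let $I_b=\{1,\dots,r\}$ for odd $b\in\mathbb Z$, and $I_b=\{r+1,\dots,n\}$ for even $b$. Put $\mathbf s_b=\prod_{i\in I_b}s_i$. Then $\mathbf s_{b+1}\cdots\mathbf s_{b+h}$ is a reduced expression for $w_0$, for every $b$ [B, Ch. V, §6, Ex. 2].

### 5.2. Comparison with the braid group action

Let $\langle\ ,\ \rangle_k$ be the Euler form for the order $\prec_k$. Then
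$$\langle\alpha,\beta\rangle_k=\langle s_k\alpha,s_k\beta\rangle_{k-1}.\tag{12}$$
This is checked on simple roots, using $\langle\alpha_j,\alpha_k\rangle_{k-1}=\langle\alpha_k,s_k\alpha_j\rangle_{k-1}=0$ for $j\ne k$.

Define linear maps $\pi_k:U^+\to\bar V$ by
$$\pi_k(1)=1,\qquad\pi_k(E_j)=H_j^{(k)},\qquad \pi_k(uv)=q^{\langle|u|,|v|\rangle_k}\pi_k(u)\pi_k(v).$$
These rules send the left side of (1) to a multiple of $S^+_{ij}(H^{(k)})$ if $i\prec_kj$, and of $S^-_{ij}(H^{(k)})$ otherwise. So $\pi_k$ is well defined by Lemma 6. The same twist identifies $U^+$ with $\mathcal S$ as a vector space. By Theorem 1(a), $\pi_0$ is therefore a bijection onto the subalgebra $\langle Y\rangle$ generated by the $Y_i$.

**Proposition 8.** *If $u\in U^+$ is homogeneous and $T_ku\in U^+$, then*
$$\operatorname{Ad}\psi_k(\pi_ku)\doteq\pi_{k-1}(T_ku).$$

*Proof.* Write $\pi=\pi_{k-1}$. By Lemma 7 and the formula for $T_k(E_j)$, there are nonzero scalars $\lambda_j$ $(j\neq k)$ with $\operatorname{Ad}\psi_k(\pi_kE_j)=\lambda_j\pi(T_kE_j)$. Let $\chi$ be the character of the root lattice with $\chi(\alpha_j)=\lambda_j$ and $\chi(\alpha_k)=(q_k-q_k^{-1})^2$. We prove that
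$$\operatorname{Ad}\psi_k(\pi_ku)=\chi(|u|)\,\pi(T_ku).\tag{13}$$
By (12), this identity is preserved under products. By (L1), it suffices to deduce it for $\eta_k(u)$ from its validity for $u=\eta_k^m(E_j)$.

For homogeneous $v\in U^+$, write $[F_k,v]=\partial(v)K_k+\partial'(v)K_k^{-1}$ with $\partial v,\partial'v\in U^+$. Then
$$\partial E_j=\frac{-\delta_{jk}}{q_k-q_k^{-1}},\qquad \partial(vv')=q^{(\alpha_k,|v'|)}\partial(v)v'+v\,\partial(v').$$
Put $e(v)=\langle|v|,\alpha_k\rangle_{k-1}$. We claim that
$$q^{-e(v)}\pi(v)X_k-q^{e(v)}X_k\pi(v)=\chi(\alpha_k)\,\pi(\partial v).\tag{14}$$
For $v=E_j$, both sides equal $\delta_{jk}(q_k^{-1}-q_k)$. Each side, viewed as a function $\Lambda$ of $v$, satisfies
$$\Lambda(vv')=q^{\langle|v|,|v'|\rangle_{k-1}}\Big(q^{e(v')}\Lambda(v)\pi(v')+q^{-e(v)}\pi(v)\Lambda(v')\Big).$$
This proves (14).

Now take $v=T_ku$. The formula for $T_k(E_k)$ gives $T_k(\eta_ku)=[F_k,v]K_k^{-1}$. This element lies in $U^+$ by (L1), so it equals $\partial v$.

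By (12), $\langle|u|,\alpha_k\rangle_k=-e(v)$. Hence
$$\pi_k(\eta_ku)=q^{-e(v)}\pi_k(u)H_k^{(k)}-q^{e(v)}H_k^{(k)}\pi_k(u).$$
Apply $\operatorname{Ad}\psi_k$, and use (13) for $u$, Lemma 7 and (14). The result is $\chi(|u|+\alpha_k)\,\pi(\partial v)$, which is (13) for $\eta_ku$. ∎

By (11), $\rho^2(Y_i)=\rho(Z_i)=\operatorname{Ad}\Psi(H_i^{(n)})$. Since $\langle\ ,\ \rangle_0=\langle\ ,\ \rangle_n$, it follows that
$$\rho^2\circ\pi_0=\operatorname{Ad}\Psi\circ\pi_n.\tag{15}$$

**Lemma 9.** *If $m\geq0$ and the word $(s_1\cdots s_n)^ms_1\cdots s_i$ is reduced, then*
$$\rho^{2m+1}(X_i)\doteq\pi_0\big((T_1\cdots T_n)^mT_1\cdots T_{i-1}E_i\big).$$

*Proof.* Every final segment of the word is reduced. By (L2), Proposition 8 therefore applies at each step below.

For $m=0$, start from $\rho(X_i)=\operatorname{Ad}(\psi_1\cdots\psi_{i-1})(\pi_{i-1}E_i)$ and apply the proposition $i-1$ times. To pass from $m$ to $m+1$, use (15) and apply the proposition $n$ times. ∎

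### 5.3. Proof of (a)

By (W1), Lemma 9 applies for all $m$. The root vectors of a reduced word have distinct weights, and $\pi_0$ is injective. So the elements $\rho^{2m+1}(X_1)$ are pairwise distinct. ∎

### 5.4. Proof of (b) and (c)

Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. For $b\in\mathbb Z$ and $i\in I_b$, define $X_{i,b}$ by
$$X_{i,b}=X_i\quad(b=1,2),\qquad X_{i,b+2}=\rho^2(X_{i,b}).$$
Put $\mathbf T_b=\prod_{i\in I_b}T_i$. For $1\le b\le h$ and $i\in I_b$, put $E_{i,b}=\mathbf T_1\cdots\mathbf T_{b-1}E_i$. These are the root vectors of the reduced word $\mathbf s_1\cdots\mathbf s_h$. By Lemma 9,
$$\rho(X_{i,b})\doteq\pi_0(E_{i,b})\qquad(1\le b\le h).\tag{16}$$

We claim that, for all $b\in\mathbb Z$ and $i\in I_b$,
$$\rho(X_{i,b})=X_{i^*,\,b-h}.\tag{17}$$
Applying $\rho^2$ shifts $b$ by $2$ on both sides, so it suffices to prove (17) for two consecutive values of the second index. We treat $X_{i,b+2}$ for $b\in\{h-1,h\}$. Put $j=i^*$.

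* Let $b=h$. The weight of $E_{i,h}$ is $\mathbf s_1\cdots\mathbf s_{h-1}\alpha_i=-w_0\alpha_i=\alpha_j$, so $E_{i,h}\doteq E_j$. Also $\mathbf s_0\alpha_j=w_0\alpha_i<0$, so $j\in I_2$.
* Let $b=h-1$. By (W2) and (L2), $T_k\cdots T_nE_{i,h-1}\in U^+$ for all $k>r$. The weight of $\mathbf T_0E_{i,h-1}$ is $\mathbf s_0\cdots\mathbf s_{h-2}\alpha_i=\alpha_j$, so $\mathbf T_0E_{i,h-1}\doteq E_j$. Also $\mathbf s_{-1}\alpha_j=w_0\alpha_i<0$, so $j\in I_1$.

For distinct $l,j$ in the same part we have $T_lE_j=E_j$. So in both cases $T_k\cdots T_nE_{i,b}\in U^+$ for all $k>j$, and $T_{j+1}\cdots T_nE_{i,b}\doteq E_j$. By (16), (15), Proposition 8 and Lemma 7,
$$\rho(X_{i,b+2})\doteq\operatorname{Ad}\Psi(\pi_nE_{i,b})\doteq\operatorname{Ad}(\psi_1\cdots\psi_j)\big(H_j^{(j)}\big)=X_j=X_{j,\,b+2-h}.$$

To find the scalar, note that sending every $X_i,Y_i,Z_i$ to $1$ defines a character $\varepsilon$ of $\bar{\mathcal A}$. The formulas for the $B_k$ show that $\varepsilon\rho=\varepsilon$. Both ends of the last display therefore have $\varepsilon$-value $1$, so they are equal. This proves (17).

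Let $\mathcal X_b$ be the commuting set $\{X_{i,b}:i\in I_b\}$. By (L2), (16) and (17), each of the following subalgebras has a basis of ordered monomials in the sets listed:
$$\langle Y\rangle:\ \mathcal X_{1-h},\dots,\mathcal X_0;\qquad \mathcal P:\ \mathcal X_1,\mathcal X_2;\qquad \langle Z\rangle=\rho\langle Y\rangle:\ \mathcal X_3,\dots,\mathcal X_{h+2}.$$
By Theorem 1(a), the ordered monomials in $\mathcal X_{1-h},\dots,\mathcal X_{h+2}$ form a basis of $\bar{\mathcal A}$. Applying $\rho^{-1}$, so do the ordered monomials in $\mathcal X_1,\dots,\mathcal X_{2h+2}$. This is the factorization in (c).

Applying (17) twice gives $X_{i,b+2}=X_{i,b-2h}$. So $X_{i,b}$ has period $2h+2$ in $b$, and $\rho$ permutes these $n(h+1)$ elements. By Theorem 2, $\rho X_i=Y_i$ for $i\in I_1$, and $\rho Z_i=X_i$ for $i\in I_2$. Together with $\rho Y_i=Z_i$, this completes (c).

The elements $X_{i,b}$ with $1\le b\le2h+2$ are distinct and generate $\bar{\mathcal A}$. Hence $\rho^2$ has order exactly $h+1$. The order of $\rho$ is therefore $2h+2$, unless $h$ is even and $\rho^{h+1}=1$, in which case it is $h+1$.

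If $h$ is even, (17) gives $\rho^{h+1}(X_{i,b})=X_{i^*,b}$, so $\rho^{h+1}=1$ exactly when $w_0=-1$. If $h$ is odd, then $i\mapsto i^*$ exchanges $I_1$ and $I_2$, so $w_0\ne-1$. This proves (b). ∎

## 6. Two consequences

**Proof of Corollary 4.** Here $h=3$. Put $x_m=\rho^m(X_1)$. Formula (17) gives $x_5=X_2$, and hence
$$(x_0,\dots,x_5)=(X_1,Y_1,Z_1,Y_2,Z_2,X_2).$$
For $m=0$, the stated relations are instances of (A1) and (A2). Applying $\rho$ gives them for all $m$.

Conversely, each relation in (A1)–(A3) is one of the stated relations, up to a scalar; note that $M_1L_2=1$. The Serre relations for $Y$ say that $x_1x_3-tx_3x_1=(1-t)x_6$ commutes with $x_1$ and $x_3$. This follows from the stated relations. The same holds for $Z$, with $x_2,x_4,x_7$ in place of $x_1,x_3,x_6$.

We thus have homomorphisms in both directions. They are mutually inverse because $x_0,\dots,x_5$ generate both algebras. ∎

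The next result extends the rotation operator of [ITW] to all finite types. Adjoin a suitable root of $q$. Let $W(\lambda)$ be the finite-dimensional simple type 1 module of highest weight $\lambda$ over the simply connected quantum group.

**Corollary 10.** *In the setting of Theorem 3(b), the pullback along $\rho$ of the $\bar{\mathcal A}$-module $W(\lambda)$ is isomorphic to $W(-w_0\lambda)$. In particular, there is an invertible operator $\Omega$ on $W(\lambda)$ with $\Omega u\Omega^{-1}=\rho^2(u)$ for all $u\in\bar{\mathcal A}$, and $\Omega^{h+1}$ is a scalar.*

*Proof.* The $X_i$ separate the weight spaces. On each weight space, $y_i$ and $z_i$ act as nonzero multiples of $F_i$ and $E_i$. So $W(\lambda)$ is a simple highest weight $\bar V$-module. By the triangular decomposition of $\bar V$, such a module is determined by its highest weight.

We have $\rho=\operatorname{Ad}\Psi\circ\theta$, where $\theta=\kappa\sigma$ is the automorphism
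$$X_i\mapsto X_i^{-1},\qquad y_i\mapsto z_i,\qquad z_i\mapsto-f_iM_i$$
of $\bar V$. Pullback along $\theta$ turns the lowest weight vector into a highest weight vector of weight $-w_0\lambda$. The $f_i$ act nilpotently, so $\Psi$ acts as an invertible operator. This proves the first claim, and applying it twice gives $\Omega$.

Finally, $\Omega^{h+1}$ commutes with $\bar{\mathcal A}$ by Theorem 3(b), and hence with $\bar V$. It therefore preserves the highest weight line, and so it is a scalar. ∎
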